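\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{Absence of zeros near a single fugacity\\ implies strong spatial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of bounded degree graphs that is closed under taking induced subgraphs, and suppose that their independence polynomials have no zeros in some disk around a number $\lambda>0$. We prove that the hard-core measure at $\lambda$ satisfies strong spatial mixing with exponential rate. Regts obtained this conclusion under the assumption that a neighbourhood of the whole interval $[0,\lambda]$ is zero-free. Our local, univariate hypothesis also yields exponential decay of the total influence and coupling independence.
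\end{abstract}

\section{Introduction}
Two expressions of the absence of a phase transition have been especially useful for approximate counting. Decay of correlations underlies the algorithm of Weitz~\cite{Weitz}, and absence of complex zeros underlies the interpolation method of Barvinok~\cite{Barvinok,PatelRegts}. The first is a property of the model at one value of its parameter. The second is normally needed along an entire path, which joins that value to one where the model is trivial.

\begin{example}[The hard-core model]
The \emph{independence polynomial} of a graph $G$ is $Z_G(z)=\sum_I z^{|I|}$, where $I$ ranges over the independent sets of $G$. The \emph{hard-core measure} at fugacity $\lambda>0$ gives $I$ probability $\lambda^{|I|}/Z_G(\lambda)$. Let $\G_\Delta$ denote the family of graphs of maximum degree at most $\Delta$. For $\lambda<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, this family has both strong spatial mixing at $\lambda$~\cite{Weitz} and a zero-free neighbourhood of $[0,\lambda]$~\cite{PetersRegts}.
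\end{example}

On lattices, suitable forms of the two properties are equivalent by work of Dobrushin and Shlosman~\cite{DS}. For general graphs of bounded degree, Regts~\cite{Regts}, improving on Gamarnik~\cite{Gamarnik}, proved that a zero-free neighbourhood of $[0,\lambda]$ forces strong spatial mixing at $\lambda$. Shao and Ye~\cite{ShaoYe} extended this to two-spin systems and to regions of arbitrary shape. In these results the zero-free region has to contain a trivial parameter, such as $z=0$, because only there do the Taylor coefficients of a marginal depend on a bounded part of the graph. Shao and Ye ask whether a zero-free neighbourhood of some other point suffices, and they point out that the Taylor coefficient method cannot show this.

We show that for the hard-core model it does suffice. No structural assumption on the graphs is needed beyond those in~\cite{Regts}.

\subsection{The hard-core model}
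A \emph{boundary condition} on $\Lambda\subseteq V(G)$ is a map $\sigma:\Lambda\to\{0,1\}$ for which $\sigma^{-1}(1)$ is independent. Conditioning on $\sigma$ means conditioning on $I\cap\Lambda=\sigma^{-1}(1)$. The hard-core measure at $\lambda$ satisfies \emph{strong spatial mixing} on a family $\G$ with exponential rate $r>1$ if there is a constant $C$ such that
\[
\bigl|\Pr[v\in I\mid\sigma]-\Pr[v\in I\mid\tau]\bigr|\le Cr^{-d_G(v,\sigma\ne\tau)}
\]
for all $G\in\G$, all $v\in V(G)$ and all boundary conditions $\sigma,\tau$ on a common set not containing $v$. Here $d_G(v,\sigma\neq\tau)$ is the distance from $v$ to the set where $\sigma$ and $\tau$ disagree. We write $\Cov(u,v)$ for the covariance of the events $u\in I$ and $v\in I$.

\begin{theorem}\label{thm:main}
For all $\Delta\ge2$, $\lambda>0$ and $\eps>0$ there exist $C>0$ and $r>1$ with the following property. Let $\G\subseteq\G_\Delta$ be closed under taking induced subgraphs, and suppose that
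\[
Z_G(z)\neq0\qquad\text{for all }G\in\G\text{ and all }z\in\mathbb C\text{ with }|z-\lambda|<\eps .
\]
Then the hard-core measure at $\lambda$ satisfies strong spatial mixing on $\G$ with exponential rate $r$ and constant $C$. Moreover, for all $G\in\G$, $v\in V(G)$ and $\ell\ge0$,
\begin{equation}\label{eq:total}
\sum_{u:\,d_G(u,v)\ge\ell}|\Cov(u,v)|\le Cr^{-\ell}.
\end{equation}
\end{theorem}

The proof uses compactness. Unlike~\cite{Regts}, it therefore gives no explicit value of $r$.

\subsubsection*{Algorithms}
We also obtain \emph{coupling independence}: the measures conditioned on $v\in I$ and on $v\notin I$ can be coupled with a bounded expected number of disagreements (Lemma~\ref{lem:ssm}). So the algorithm of Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ} is a deterministic fully polynomial approximation scheme for $Z_G(\lambda)$ on $\G$, although the hypothesis provides no path along which to interpolate. Likewise \eqref{eq:total} gives spectral independence, and hence $O(n\log n)$ mixing of the Glauber dynamics on $n$-vertex members of $\G$ by~\cite{CLVmix}.

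\subsection{Related work}
Chen, Liu and Vigoda~\cite{CLV} derive spectral independence from absence of zeros when each vertex has its own complex fugacity. Our hypothesis only allows all fugacities to move together. It directly controls the signed sum $\sum_u\Cov(u,v)$, in which there may be a great deal of cancellation, and most of our work goes into removing the signs.

In the other direction, Peters, Regts and Reppekus~\cite{PRR} show that spatial mixing on the trees of self-avoiding walks at $\lambda$ implies the hypothesis of Theorem~\ref{thm:main}. Shao and Shi~\cite{ShaoShi} derive zero-free regions from coupling independence for Potts and Holant models.

\subsection{Overview of proof}
Attaching a pendant path to a vertex changes its effective fugacity, a device familiar from hardness proofs such as~\cite{BGGS}. By comparing three lengths of path we show that marginals depend smoothly, with uniform bounds, on the individual fugacities of all vertices that carry a long pendant path (Lemma~\ref{lem:ports}). Such a path can be created near any vertex by pinning a ball, a local modification in the spirit of Aizenman and Grimmett~\cite{AG}.

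The difficulty is that the pins may themselves destroy the correlations that we want to bound. We therefore pin a very sparse random set of balls. If no two balls are strongly correlated, then in the limit the averaged marginals satisfy a differential equation whose only admissible solutions are constant (Lemmas~\ref{lem:rigid}--\ref{lem:noeffect}). This is incompatible with a large total influence (Lemma~\ref{lem:key}). We use that conclusion several times: first to show that strongly correlated pairs are few, which forces them to be close together, and then to bound the total influence. A coupling argument turns this bound into exponential decay. Revealing spins in random order and applying the law of total covariance, as we do repeatedly, is the basic step of the localization method; see~\cite{ChenEldan}.

Section~\ref{sec:tools} contains the tools. Section~\ref{sec:systems} treats sparse pinning in an abstract setting, and Section~\ref{sec:hc} proves Theorem~\ref{thm:main}. Section~\ref{sec:end} lists two open questions.

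\section{Tools}\label{sec:tools}
\subsection{Convention}
The letter $C$ denotes a positive constant that may change from line to line, and $x\asymp y$ means $x\le Cy$ and $y\le Cx$. Finite-dimensional spaces carry the maximum norm, and $\|D^jf\|$ is the norm of the $j$th derivative as a multilinear map. Thus $\|Df\|=\sum_i|\partial_if|$ for scalar $f$. A \emph{clock} rings once, at an exponential time of mean $1$, independently of everything else.

\subsection{Four classical results}
\begin{description}
\item[Montel.] Holomorphic functions on a disk that omit two fixed finite values, and are uniformly bounded at the centre, are uniformly bounded on each smaller concentric disk.
\item[Littlewood \cite{Littlewood}.] A bilinear form $(a_{ij})$ of norm $B$ satisfies $\sum_i(\sum_ja_{ij}^2)^{1/2}\le CB$, with $C$ absolute.
\item[Ryll-Nardzewski \cite{RN}.] If all subsequences of an infinite random sequence over a finite alphabet have the same law, then this law is a mixture of laws of i.i.d.\ sequences.
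\item[Grothendieck \cite{Grothendieck}.] If $X$ is the space of continuous functions on a compact Hausdorff space, then every bounded operator $X\to X^*$ is weakly compact.
\end{description}

\subsection{A rigidity lemma}
One may think of the map $M$ below as a nearest point map. The proof locates a focal point of its image, and was suggested by the classical theorem that a closed subset of $\R^n$ with unique nearest points is convex.

\begin{lemma}\label{lem:rigid}
Let $X$ be the space of real continuous functions on a compact Hausdorff space and let $X_+$ be the cone of strictly positive functions. Let $0<\beta<1$ and $B=\{x\in X:\beta/2<x<1+\beta/2\}$. Suppose that $M:X_+\to X$ is smooth and that
\begin{itemize}
\item[(i)] $\beta\le M(\nu)\le1$ and $DM(\nu)M(\nu)=0$ for all $\nu\in X_+$;
\item[(ii)] the first three derivatives of $x\mapsto M(Tx)$ are bounded on $B$ by a constant $A$ that does not depend on $T>0$.
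\end{itemize}
Then $M$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\nu$ and $\nu'=\nu+sM(\nu)$ lie in $X_+$, where $s\in\R$. By (i), the function $y(s)=M(\nu')-M(\nu)$ solves the linear equation $y'=-DM(\nu')y$ with $y(0)=0$. Hence $M(\nu')=M(\nu)$. So the maps $\nu\mapsto\nu\pm sM(\nu)$ are locally inverse to each other, and
\begin{equation}\label{eq:inverse}
\bigl(1-sDM(\nu')\bigr)^{-1}=1+sDM(\nu).
\end{equation}

The set $B$ is the open ball of radius $1/2$ around the constant $o=(1+\beta)/2$. Assume that $M$ is not constant, and define
\[
\varrho=\sup\bigl\{\psi(M(\nu)-o):\ \nu\in X_+,\ \phi\in X^*,\ \psi=\phi DM(\nu),\ \|\psi\|=1\bigr\}.
\]
Then $0\le\varrho\le(1-\beta)/2$. Let $\theta>0$ be small. Implicit constants below depend only on $A$ and $\beta$. Choose $\nu_0,\phi,\psi$ as in the supremum such that $m=M(\nu_0)$ satisfies $\psi(m-o)\ge\varrho-\theta^4$.

For large $T$ put $R(x)=M(Tx)$. Then $R(m+\nu_0/T)=m$, and \eqref{eq:inverse} gives
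\[
\psi-\psi DR(m+\nu_0/T)=\phi DM(\nu_0+Tm),
\]
which has norm at most $A\|\phi\|/T$. So we can fix $T$ such that, with $P=DR(m)$,
\begin{equation}\label{eq:fixed}
\|R(m)-m\|\le\theta^4,\qquad\|\psi P-\psi\|\le\theta^4 .
\end{equation}
Put $Q=D^2R(m)$ and
\[
F=\{x:\|x-o\|\le\varrho,\ \|P(x-m)\|\le\theta\},\qquad \ell_x=\psi-\psi Q(x-m,\cdot)\in X^* .
\]

\emph{Claim 1: for each $h$ with $\|h\|\le1$ there is $x\in F$ with $\ell_x(h)\le O(\theta^2)$.}
Let $y=m+\theta^2h$. By the definition of $\varrho$, we have $\phi'DR(y)(R(y)-o)\le\varrho\|\phi'DR(y)\|$ for all $\phi'\in X^*$. By the Hahn--Banach theorem, $DR(y)(R(y)-o)$ lies in the closure of the image under $DR(y)$ of the ball of radius $\varrho$. So there is $x$ with $\|x-o\|\le\varrho$ and $\|DR(y)(x-R(y))\|\le\theta^4$. Expanding around $m$ gives
\[
P(x-m)+\theta^2\bigl(Q(x-m,h)-P^2h\bigr)=O(\theta^4).
\]
In particular $x\in F$. Applying $\psi$ and using \eqref{eq:fixed} gives $\theta^2\ell_x(h)=\psi(x-m)+O(\theta^4)$. Since $\psi(x-m)\le\theta^4$, the claim follows.

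\emph{Claim 2: $\|\ell_x\|\ge c_0:=1/(2A+2)$ for all $x\in F$.}
Let $y=m+\theta(x-m)$. Then $R(y)=m+O(\theta^2)$, so $\tilde x=\theta^{-1}(y-(1-\theta)R(y))=x+O(\theta)$ lies in $B$. Apply \eqref{eq:inverse} with $\nu'=Ty$, $s=(1-\theta)T$ and $\nu=\nu'-sM(\nu')=\theta T\tilde x$. By (ii), the operator $1-(1-\theta)DR(y)$ has an inverse of norm at most $(A+1)/\theta$. Therefore
\[
\frac{\theta}{A+1}\le\bigl\|\psi-(1-\theta)\psi DR(y)\bigr\|=\theta\|\ell_x\|+O(\theta^2),
\]
which proves the claim.

The set $\{\ell_x:x\in F\}$ is convex and nonempty. By Grothendieck's theorem its norm closure is weakly compact, and hence weak* compact. By Claim~2 this closure is disjoint from the closed ball of radius $c_0/2$ in $X^*$. So the two sets can be separated by an element of $X$. This gives a unit vector $h$ with $\ell_x(h)\ge c_0/2$ for all $x\in F$, contradicting Claim~1 for small $\theta$.
\end{proof}

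\section{Spin systems with partial pins}\label{sec:systems}
\subsection{Systems and their marginals}
Fix the following \emph{parameters}: an integer $q$, numbers $b>0$ and $B_1,B_2,\ldots$, and a finite list of nondegenerate compact intervals in $(0,\infty)$. Unless indicated otherwise, constants in this section depend only on the parameters.

Let $U$ be a finite set of \emph{sites}. Each site $u$ has its own set $\Omega_u$ of at most $q$ \emph{states}, and a tree on $\Omega_u$ with a set $E_u$ of oriented edges. Each edge $e$ has a variable $t_e$ ranging over an interval $\T_e$ from the list. We write $t^*$ for the vector of midpoints. A \emph{pin} at $u$ is an element $i$ of $\Omega_u\cup E_u$. Its weight $\omega_i:\Omega_u\to\R$ is $\one_s$ if $i$ is the state $s$, and $\one_s+t_e\one_{s'}$ if $i$ is the edge $e=(s,s')$. A \emph{pinning} $\xi$ assigns to each site a pin or the symbol $*$. In the latter case the site is \emph{free}, and we put $\omega_*=1$. We write $\xi^{u\to i}$ for $\xi$ with the entry at $u$ replaced by $i$.

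Given a strictly positive probability measure $\mu$ on $\prod_u\Omega_u$, let $\mu_{\xi,t}$ be the probability measure proportional to $\mu(\sigma)\prod_u\omega_{\xi_u}(\sigma_u)$. For $a\in\Omega_v$, let $p_a(\xi,t)$ be the probability of $\sigma_v=a$ under $\mu_{\xi^{v\to*},t}$. Thus $p_a$ ignores $\xi_v$. Put $p^v=(p_a)_{a\in\Omega_v}$. We call these data a \emph{system} if, for all $a,\xi,t$ and $j\geq1$,
\begin{equation}\label{eq:system}
p_a(\xi,t)\ge b\qquad\text{and}\qquad\|D_t^jp_a(\xi,t)\|\le B_j .
\end{equation}
Write $\partial_e=\partial/\partial t_e$. Note that $\partial_ep_a(\xi,t)=0$ unless $e$ occurs in $\xi$.

A marginal of a system is a system. So is the result of \emph{freezing} some sites, by which we mean fixing their pins and variables and passing to the marginal on the other sites. We may also \emph{merge} disjoint pairs of sites, using a spanning tree of the Cartesian product of the two trees. A pin at a merged site is then a pair of pins, and its marginals are products of two old ones. Merging therefore gives a system whose parameters depend only on the old ones.

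Fix $f=p_a$ with $a\in\Omega_v$, a pinning with $\xi_v=*$, and a site $u\ne v$. The numbers $f_i=f(\xi^{u\to i},t)$ satisfy $f_i=\sum_s\omega_i(s)p_sf_s/\sum_s\omega_i(s)p_s$, with sums over $s\in\Omega_u$. Hence, for $e=(s,s')\in E_u$,
\begin{equation}\label{eq:g}
g_e(\xi):=\partial_ef(\xi^{u\to e},t)=\frac{p_sp_{s'}}{(p_s+t_ep_{s'})^2}\,(f_{s'}-f_s).
\end{equation}
As $E_u$ is a tree, the $g_e$ are linear coordinates for the vector $(f_s)_s$ modulo constants. So there are rational functions $\Theta_{ie}$, determined by the tree and smooth for positive arguments, such that
\begin{equation}\label{eq:theta}
f_i-f_*=\sum_{e\in E_u}\Theta_{ie}(p^u,t)\,g_e .
\end{equation}
At $t=t^*$ choose numbers $\gamma_i\asymp1$ with $\sum_i\gamma_i\omega_i=1$, the sum being over the pins at $u$. (Give the edges a small constant and let the states make up the rest.) Put $m_i(p^u)=\gamma_i\sum_s\omega_i(s)p_s$. Then $m_i\asymp1$ and $\sum_im_i=1$. Also $\sum_im_if_i=f_*$ for every vector $(f_s)_s$, so
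\begin{equation}\label{eq:bayes}
\sum_im_i(p^u)\,\Theta_{ie}(p^u,t^*)=0\qquad(e\in E_u)
\end{equation}
for every positive probability vector $p^u$.

Let $\osc_u$ denote the oscillation of a function of $\xi$ as $\xi_u$ varies, and $\osc_{u,w}$ its oscillation as $\xi_u$ and $\xi_w$ vary. For $u\neq w$, let $\Gamma_{uw}(\xi,t)$ be the largest absolute covariance of two events $\sigma_u=s$ and $\sigma_w=s'$ under $\mu_{\xi^{u\to*,w\to*},t}$. It is symmetric in $u$ and $w$. The covariance of $\sigma_v=a$ and $\sigma_u=s$ is $p_s(f_s-f_*)$, so
\begin{equation}\label{eq:compare}
\osc_uf\asymp\sum_{e\in E_u}|g_e|,\qquad\Gamma_{uv}\asymp\max_{a\in\Omega_v}\osc_up_a .
\end{equation}
A pair $\{u,w\}$ is \emph{$\delta$-strong} in $(\xi,t)$ if $u$ and $w$ are free and $\Gamma_{uw}(\xi,t)>\delta$. Let $K_\delta$ be the largest degree in the graph of $\delta$-strong pairs, over all $(\xi,t)$. Put
\[
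\chi=\max_{a,\xi,t}\ \sum_{u\text{ free in }\xi}\osc_up_a(\xi,t),
\qquad
\chi'_\delta=\sup_{a,\xi,\xi',t}\ \sum_{\{u,w\}}\osc_{u,w}p_a(\xi,t).
\]
The last sum is over the pairs that avoid the site of $a$, are free in $\xi$, and are $\delta$-strong in $(\xi',t)$. Freezing does not increase $K_\delta$, $\chi$ or $\chi'_\delta$. Our aim is to bound the \emph{total influence} $\chi$.

\subsection{Sparse random pins have no effect}
Let $\rho>0$ be small and let $\nu$ be a positive vector indexed by all pins. Choose the $\xi_u$ independently, with $\xi_u=i$ with probability $\rho\nu_i$ and $\xi_u=*$ otherwise. Let $\bar p(\nu,t)$ be the vector of all $\E\,p_a(\xi,t)$. Define a linear map $L=L(\nu,t,p)$, from vectors indexed by pins to vectors indexed by edges, by
\[
(Lx)_e=\nu_e^{-1}\sum_{i\in\Omega_u\cup E_u}\Theta_{ie}(p^u,t)\,x_i\qquad(e\in E_u).
\]
We will work under the sparsity condition
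\begin{equation}\label{eq:sparse}
\rho(1+K_\delta)+\rho^2\chi'_\delta\le\delta .
\end{equation}

\begin{lemma}\label{lem:pde}
Suppose that $A^{-1}\le\nu\le A$ and that \eqref{eq:sparse} holds with $\delta\le1/(8qA)$. Then
\[
\|D_\nu\bar p-D_t\bar p\circ L(\nu,t,\bar p)\|\le C\sqrt\delta,
\]
where $C$ depends only on $A$ and the parameters.
\end{lemma}

\begin{proof}
Each site is free with probability at least $3/4$. We repeatedly use that if a function does not depend on certain coordinates, then conditioning on those coordinates leaves its expectation unchanged. For $f=p_a$ with $a\in\Omega_v$, this gives
\begin{equation}\label{eq:first}
\rho\sum_e\E|g_e|\le A\,\E\|D_tf\|\le C .
\end{equation}
By \eqref{eq:compare} it follows that $\rho\sum_w\E\Gamma_{uw}\le C$ for every site $u$. The Efron--Stein inequality now gives, for $s\in\Omega_u$,
\begin{equation}\label{eq:var}
\Var p_s\le C\rho\sum_w\E\Gamma_{uw}^2\le C\delta+C\rho K_\delta\le C\delta .
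\end{equation}

From here on we condition on $\xi_v=*$, which does not affect $f$, and $u,w$ range over distinct sites other than $v$. For a pin $i$ and an edge $e$ at $u$ we have
\[
\partial_{\nu_i}\bar p_a=\rho\,\E[f_i-f_*]=\rho\sum_{e\in E_u}\E[\Theta_{ie}(p^u,t)g_e],
\qquad\partial_e\bar p_a=\rho\nu_e\,\E g_e .
\]
By \eqref{eq:var}, $\E\Theta_{ie}(p^u,t)=\Theta_{ie}(\bar p^u,t)+O(\sqrt\delta)$. In view of \eqref{eq:first} it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\rho\sum_e|\Cov(g_e,h_e)|\le C\sqrt\delta,
\end{equation}
where $h_e=\Theta_{ie}(p^u,t)$ for an arbitrary choice of pins $i=i(e)$.

For $\alpha\in[0,1]$ we construct a copy $\xi'$ of $\xi$ by treating the sites other than $v$ independently. With probability $(1-\alpha)^2$ we keep the entry. With probability $\alpha$ we resample it. With the remaining probability $\pi=\alpha(1-\alpha)$ we \emph{shuffle} it: a free site stays free, and a pinned site is resampled conditionally on being pinned. The set $W$ of shuffled sites is independent of $\xi$.

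At $\alpha=0$ the two copies agree, and at $\alpha=1$ they are independent. Differentiate $\E_\alpha[g_e(\xi)h_e(\xi')]$ in $\alpha$. The derivative of the joint law at a site $w$ has zero marginals and total variation $O(\rho)$, and $\osc_wh_e\le C\Gamma_{uw}$. So the left side of \eqref{eq:goal} is at most
\begin{equation}\label{eq:integral}
C\rho^2\int_0^1\sum_{u,w}\sum_{e\in E_u}\E_\alpha\bigl[\osc_wg_e(\xi)\,\Gamma_{uw}(\xi')\bigr]\,d\alpha .
\end{equation}
The summand does not depend on the entries of $\xi$ and $\xi'$ at $u$ and $w$. For the part where $\Gamma_{uw}(\xi')>\delta$, we may thus require that these entries are all free, at the cost of a factor $4$. By \eqref{eq:g} we have $\osc_wg_e\le C\osc_{u,w}f$. So this part is at most $C\rho^2\chi'_\delta\le C\delta$.

For the remaining part define
\begin{align*}
F_{uw}(\xi)&=|\partial_e\partial_{e'}f|+\|\partial_ep^w\|\,|\partial_{e'}f|&&\text{if $\xi_u=e$ and $\xi_w=e'$ are edges},\\
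J_{uw}(\xi)&=\min\{\delta,\|\partial_{e'}p^u\|\}&&\text{if $\xi_w=e'$ is an edge},
\end{align*}
and let both be $0$ otherwise. By \eqref{eq:system} and Littlewood's inequality, every pinning satisfies
\begin{equation}\label{eq:FJ}
\sum_u\Bigl(\sum_wF_{uw}^2\Bigr)^{1/2}\le C,\qquad\max_u\sum_wJ_{uw}^2\le C\delta .
\end{equation}
Write down \eqref{eq:theta} at the site $w$ for the pinning $\xi^{u\to e}$, and differentiate it in $t_e$. This gives the first inequality below, and \eqref{eq:compare} gives the second:
\[
\osc_wg_e(\xi)\le C\sum_{e'\in E_w}F_{uw}(\xi^{u\to e,w\to e'}),\qquad
\min\{\delta,\Gamma_{uw}(\xi')\}\le C\sum_{e''\in E_w}J_{uw}\bigl((\xi')^{w\to e''}\bigr).
\]
The event that $\xi_u=e$, $w\in W$, $\xi_w=e'$ and $\xi'_w=e''$ has probability at least $\rho^2\pi/C$. So the remaining part of \eqref{eq:integral} is at most the integral over $\alpha$ of
\[
\frac C\pi\,\E_\alpha\sum_u\sum_{w\in W}F_{uw}(\xi)J_{uw}(\xi')
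\le\frac{C\sqrt\delta}{\pi}\,\E_\alpha\sum_u\Bigl(\sum_{w\in W}F_{uw}(\xi)^2\Bigr)^{1/2}
\le C\sqrt{\frac{\delta}{\pi}} .
\]
Here we used Cauchy--Schwarz, Jensen's inequality in $W$, and \eqref{eq:FJ}. Since $(\alpha(1-\alpha))^{-1/2}$ is integrable, \eqref{eq:goal} follows.
\end{proof}

\begin{lemma}\label{lem:noeffect}
For every $\eta>0$ there is $\delta>0$ such that \eqref{eq:sparse} implies $\|D_t\bar p(\one,t^*)\|\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of systems and densities $\rho_n$ that satisfy \eqref{eq:sparse} with $\delta_n\to0$, and whose maps $\bar p_n$ have $\|D_t\bar p_n(\one,t^*)\|>\eta$. Let $X$ be the space of bounded sequences $(x_n)$, with $x_n$ indexed by the pins of the $n$th system, modulo the sequences with $\|x_n\|\to0$. Its norm is $\limsup\|x_n\|$. This is $\ell_\infty/c_0$, the space of continuous functions on the Stone--\v Cech remainder of $\mathbb N$. Form the analogous spaces for edges and for states.

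By Lemma~\ref{lem:pde} and \eqref{eq:system}, the $\bar p_n$ are eventually uniformly Lipschitz on each region $A^{-1}\le\nu\le A$. They therefore induce a map $\bar p(\nu,t)$ between the quotient spaces, defined for $\nu\in X_+$ and $t$ in a fixed ball around $t^*$. All $t$-derivatives of the $\bar p_n$ are uniformly bounded. So $D_t^j\bar p_n$ is uniformly approximated by finite differences of $\bar p_n$, and is equicontinuous in $(\nu,t)$. Hence $\bar p$ has jointly continuous $t$-derivatives of all orders, with $\|D_t^j\bar p\|\le B_j$. Integrating Lemma~\ref{lem:pde} along segments shows that $\bar p$ is differentiable in $\nu$, with
\begin{equation}\label{eq:pde}
D_\nu\bar p=D_t\bar p\circ L(\nu,t,\bar p).
\end{equation}
Here $L$ is smooth, since it acts site by site through finitely many fixed rational functions.

Differentiating the integrated form of \eqref{eq:pde} in $t$ expresses each $D_\nu D_t^j\bar p$ in terms of $t$-derivatives of $\bar p$ and derivatives of $L$. By induction $\bar p$ is smooth, and on $A^{-1}\le\nu\le A$ the norm of $D_\nu^j\bar p$ is bounded in terms of $j$, $A$ and the parameters. As $L$ is homogeneous of degree $-1$ in $\nu$, the map $\bar p(T\nu,t)$ also solves \eqref{eq:pde}, and so it obeys the same bounds for every $T>0$.

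Let $M(\nu)\in X$ be the vector of all $m_i(\bar p^u(\nu,t^*))$. It is an injective linear function of $\bar p(\nu,t^*)$, and $\beta\le M\le 1$ for a constant $\beta>0$. By \eqref{eq:bayes} we have $LM(\nu)=0$, so $DM(\nu)M(\nu)=0$ by \eqref{eq:pde}. Lemma~\ref{lem:rigid} shows that $M$ is constant. Hence $D_t\bar p\circ L=0$ at $(\one,t^*)$.

Finally, $L$ is onto. Indeed, by \eqref{eq:g}, for each edge $e=(s,s')$ it maps $\one_{s'}-\one_s$ to a multiple of $\one_e$, with a factor $\asymp1$. Thus $D_t\bar p(\one,t^*)=0$. But the norm of this operator is $\limsup\|D_t\bar p_n(\one,t^*)\|\ge\eta$.
\end{proof}

\subsection{Bounding the total influence}
\begin{lemma}\label{lem:key}
There are constants $\delta_0>0$ and $C$ such that every system satisfies
\[
\chi\le C\Bigl(1+K_{\delta_0}+\sqrt{\chi'_{\delta_0}}\Bigr).
\]
In particular $\chi\le C$ if no $(\xi,t)$ has a $\delta_0$-strong pair.
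\end{lemma}

\begin{proof}
We may assume that $\chi\ge1$. After freezing, we may also assume that $\chi$ is attained by $f=p_a$, where $a\in\Omega_v$, at the pinning with all sites free.

Put $t=t^*$, sample $\sigma$ from $\mu$, and give each site $u\ne v$ a clock. When it rings, put the pin $i$ at $u$ with probability $\gamma_i\omega_i(\sigma_u)$. Given the current pinning $\xi$, the law of $\sigma$ is $\mu_{\xi,t^*}$. Let
\[
Y(\xi)=\sum_{u\ne v\text{ free}}\ \sum_{s\in\Omega_u}\bigl|\Cov_{\mu_{\xi,t^*}}(\sigma_v=a,\sigma_u=s)\bigr|\asymp\sum_{u\text{ free}}\osc_uf(\xi).
\]
By the law of total covariance, pinning $w$ lowers $Y$ in expectation by at most
\[
C\osc_wf\cdot\Bigl(1+\sum_{u\text{ free}}\Gamma_{uw}\Bigr)\le C\chi\osc_wf .
\]
So $\E Y$ decreases at rate at most $C\chi^2$. We stop at time $\tau=c_0/\chi$, with $c_0$ a small constant, so that $\E Y\ge\chi/C$. Given the other entries, $\xi_u$ is then free with probability $e^{-\tau}$, and equals any given edge with probability $\asymp\tau$. By \eqref{eq:compare},
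\[
\E\|D_tf(\xi,t^*)\|\asymp\tau\,\E Y\ge c_0/C .
\]
Let $c_1>0$ be a constant lower bound for the left side.

Now let $\rho=\kappa/\chi$, with $\kappa$ a small constant. Extend $\xi$ by independent random pins $\zeta$ on its free sites, with density $\rho$, with $\nu=\one$, and with their variables at the midpoints. Consider $\bar f=\E_\zeta f(\xi\cup\zeta,t)$ as a function of the variables of the edges in $\xi$. Raising the density gradually from $0$ to $\rho$ shows that $|\bar f-f|\le C\rho\chi=C\kappa$ for all values of these variables. The second derivative of $\bar f-f$ is bounded by $2B_2$. So Taylor's formula gives $\|D_t(\bar f-f)\|\le C\sqrt\kappa$ at $t^*$. Fix $\kappa$ so that this is at most $c_1/2$. Comparing once more the events $\xi_u=e$ and $\xi_u=*$, we get
\[
\frac{c_1}2\le\E\|D_t\bar f\|\le C\tau\,\E\sum_{u\text{ free in }\xi}\ \sum_{e\in E_u}\bigl|\E_\zeta g_e(\xi\cup\zeta)\bigr|
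=\frac{Cc_0}{\kappa}\,\E\|D_t\bar p^{\,\xi}_a(\one,t^*)\| .
\]
Here $\bar p^{\,\xi}$ is the map $\bar p$ of the system in which the pins of $\xi$ are frozen.

Choose $\eta<c_1\kappa/(2Cc_0)$, and let $\delta_0$ be given by Lemma~\ref{lem:noeffect}. Then \eqref{eq:sparse} fails for some frozen system, and hence for the original one. That is, $\kappa(1+K_{\delta_0})/\chi+\kappa^2\chi'_{\delta_0}/\chi^2>\delta_0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:quarter}
Every system satisfies $\chi\le C|U|^{1/4}$.
\end{lemma}

\begin{proof}
We first show that $K_{\delta_0}\le C$. If not, then after freezing there are systems in which, with all sites free, some site $v$ lies in arbitrarily many $\delta_0$-strong pairs. By the pigeonhole principle we may assume that the partners $u$ of $v$ all have the same tree and intervals. We may also assume that, for fixed states $a$ and $s$, the covariances of $\sigma_v=a$ and $\sigma_u=s$ have the same sign and absolute value at least $\delta_0$. By Cauchy--Schwarz, the frequency of $s$ in any nonempty set of partners has variance at least $\delta_0^2$.

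For each $j$, Ramsey's theorem provides $j$ ordered partners such that any two increasing tuples of the same length have laws within $1/j$ of each other. A subsequential limit is an infinite sequence whose subsequences all have the same law. Its finite marginals are systems, since \eqref{eq:system} is a closed condition. By Ryll-Nardzewski's theorem, the sequence is i.i.d.\ given a random probability vector $x$. We have $\Var x_s\ge\delta_0^2$. Also $x\ge b$ almost surely, because $x$ is the limit of the conditional law of a term given the preceding ones.

For each edge of the tree, freeze $k$ sites to that edge, with the variable at the midpoint. This multiplies the law of $x$ by a positive density, so $x_s$ still has positive variance. The total influence of the system on $N$ of the remaining sites therefore tends to infinity with $N$.

On the other hand, consider any pinning of these $N$ sites and two free sites $u,w$. Pin $w$ to an edge $e$, with the variable at the midpoint. There are then $k+1$ interchangeable pins, so $\|\partial_ep^u\|\le B_1/(k+1)$. By \eqref{eq:compare}, $\Gamma_{uw}\le C/k$. For large $k$ there are no $\delta_0$-strong pairs, and Lemma~\ref{lem:key} bounds the total influence independently of $N$. This contradiction proves that $K_{\delta_0}\le C$.

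Trivially $\chi'_{\delta_0}\le K_{\delta_0}|U|$. So Lemma~\ref{lem:key} gives $\chi\le C|U|^{1/2}$, and this holds for every choice of parameters. The pairs in a sum defining $\chi'_{\delta_0}$ can be divided into at most $2K_{\delta_0}$ matchings. Merge the pairs of one matching and apply the bound just proved to the merged system. This yields $\chi'_{\delta_0}\le C|U|^{1/2}$. One more application of Lemma~\ref{lem:key} finishes the proof.
\end{proof}

\section{The hard-core model}\label{sec:hc}
In this section $\G\subseteq\G_\Delta$ is closed under taking induced subgraphs and $\lambda>0$ is fixed. For a boundary condition $\sigma$ on $H$, let $H[\sigma]$ be obtained by deleting the domain of $\sigma$ and all neighbours of $\sigma^{-1}(1)$. Conditioning on $\sigma$ leaves the hard-core measure on $H[\sigma]$. We write $\sigma_{u,j}$ for the extension of $\sigma$ that gives $u$ the value $j$.

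\subsection{Bounded total influence implies strong spatial mixing}
The first step of the next proof is the averaging argument of~\cite{CFGZZ}. The second is a recursive coupling in the style of~\cite{GMP}, carried out in random order.

\begin{lemma}\label{lem:ssm}
Suppose that $\sum_u|\Cov(u,v)|$ is bounded over all $H\in\G$ and $v\in V(H)$. Then coupling independence holds on $\G$, and so do strong spatial mixing and \eqref{eq:total}, for some $r>1$.
\end{lemma}

\begin{proof}
Our constants will depend only on $\Delta$, $\lambda$ and the assumed bound, so we may suppose that $\G$ consists of the induced subgraphs of one graph. For $u\neq v$ let
\[
\Psi_H(v,u)=\Pr[u\in I\mid v\in I]-\Pr[u\in I\mid v\notin I],
\]
so that $|\Psi_H(v,u)|\asymp|\Cov(u,v)|$. For $\ell\ge1$ let $\Sigma_\ell$ be the maximum of $\sum_{d_H(u,v)\ge\ell}|\Psi_H(v,u)|$ over $H$ and $v$. Thus $\Sigma_1\le C$. Let $d_W(H,v)$ be the least expected number of disagreements in a coupling of the measures conditioned on $v\in I$ and on $v\notin I$. Let $W\geq1$ be its maximum, and let $W(n)\le n$ be its maximum when the component of $v$ has at most $n$ vertices.

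\emph{Step 1: decay on the scale $W$.}
Put $j_0=\lceil2W\rceil$. In an optimal coupling, one of the spheres of radii $1,\ldots,j_0$ around $v$ has at most $1/2$ disagreements in expectation. Given the configuration on this sphere, the outside is independent of $v$. We can pass between two configurations on the sphere, through their intersection, by changing one disagreeing vertex at a time. Each change alters the marginals at distance at least $\ell+j_0$ from $v$ by at most $\Sigma_\ell$ in total. Hence
\begin{equation}\label{eq:halving}
\Sigma_{\ell+j_0}\le\Sigma_\ell/2\qquad\text{and}\qquad\sum_{\ell\ge1}\Sigma_\ell\le CW .
\end{equation}

\emph{Step 2: $W$ is bounded.}
Fix $H$ and $v$. For a boundary condition $\sigma$ and a vertex $y$ of $H[\sigma]$, write $d_W(\sigma,y)=d_W(H[\sigma],y)$. If $u\neq y$ lies outside the domain of $\sigma$, then
\begin{equation}\label{eq:recursion}
d_W(\sigma,y)\le\sum_{j=0,1}\pi_j\,d_W(\sigma_{u,j},y)+|\Psi_{H[\sigma]}(y,u)|\,d_W(\sigma_{y,0},u).
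\end{equation}
Here $\pi_j$ is the probability that $u$ has value $j$ given $\sigma_{y,1}$, we set $\Psi_{H[\sigma]}(y,u)=0$ if $u\notin H[\sigma]$, and terms with coefficient $0$ are omitted. To see \eqref{eq:recursion}, apply the triangle inequality through the mixture, with weights $\pi_j$, of the measures conditioned on $\sigma_{y,0}$ and on the value $j$ at $u$.

We run a branching process that starts from the single individual $(\emptyset,v)$. Each vertex $u\ne v$ has one clock, shared by all individuals. When it rings, each individual $(\sigma,y)$ becomes $(\sigma_{u,j},y)$ with probability $\pi_j$. In addition it has a child $(\sigma_{y,0},u)$ with probability $|\Psi_{H[\sigma]}(y,u)|$. By \eqref{eq:recursion}, the expected sum of $d_W$ over the population never decreases. Let $N$ be the size of the population and $S$ the sum of $d_H(v,y)$ over it. Using \eqref{eq:halving}, their rates of growth satisfy
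\[
(\E N^2)'\le3\Sigma_1\E N^2,\qquad(\E S)'\le\Sigma_1\E S+CW\,\E N .
\]
So at time $T=\log(2\Delta^3)$ we have $\E N^2\le C$ and $\E S\le CW$.

For a vertex $y$, let $n_y$ be the size of its component in the graph induced by $y$ and the vertices whose clocks have not rung by time $T$. At most $\Delta^{2j}$ connected sets of size $j+1$ contain $y$, so $\Pr[n_y>j]\le(2\Delta)^{-j}$. Let $n^*$ be the largest $n_y$ in the population at time $T$. Then
\[
d_W(H,v)\le\E[N\,W(n^*)]\le C\bigl(\E\,W(n^*)^2\bigr)^{1/2}.
\]
If $H$ has at most $n$ vertices, then $\E(n^*)^2\le C\log^2(2n)$. Hence $W(n)\le C\log(2n)\le C\sqrt n$. For general $H$ we have $n^*\le S+\max_{y\in V(H)}(n_y-d_H(v,y))$. This maximum exceeds $j$ with probability at most $\sum_\ell\Delta^\ell(2\Delta)^{-j-\ell}$, so $\E n^*\le CW$. Therefore $d_W(H,v)\le C(\E n^*)^{1/2}\le C\sqrt W$. It follows that $W\le C$, which is coupling independence. Now \eqref{eq:halving} gives \eqref{eq:total}.

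\emph{Step 3: strong spatial mixing.}
Let $\phi(\ell)$ be the maximum of $|\Pr_H[v\in I]-\Pr_{H\setminus A}[v\in I]|$ over all $H$, $v$ and vertex sets $A$ with $d_H(v,A)\ge\ell$. Let $\ell,d\ge2$, and suppose that $d_H(v,A)\ge\ell+2d$. Sample $I$ on $H$. Give a clock to each vertex whose distance from $v$ lies in $[d,2d]$, and reveal its value when the clock rings. Let $f$ and $f'$ be the probabilities of $v\in I$ in $H$ and in $H\setminus A$, given the revealed values.

The process $f$ is a martingale. Revealing $u$ changes $f'$ in expectation by the difference between the two conditional marginals at $u$, which is at most $\phi(\ell)$, times the conditional influence of $u$ on $v$. So $\E f'$ changes at rate at most $C\Sigma_d\phi(\ell)$. At time $T$ we have $|f-f'|\le\phi(\ell)$. Moreover $f=f'$ unless some path of $d$ vertices whose clocks have not rung starts at distance $d$ from $v$. That event has probability at most $\Delta^{2d}e^{-Td}\le2^{-d}$. Thus
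\[
\phi(\ell+2d)\le(CT\Sigma_d+2^{-d})\,\phi(\ell)\le\phi(\ell)/2
\]
for a large constant $d$, and $\phi$ decays exponentially.

Finally, let $d_G(v,\sigma\ne\tau)=\ell\ge3$, and let $\sigma'$ be the restriction of $\sigma$ to the set where it agrees with $\tau$. Both $G[\sigma]$ and $G[\tau]$ arise from $G[\sigma']$ by deleting vertices at distance at least $\ell-1$ from $v$. So the two conditional probabilities differ by at most $2\phi(\ell-1)$.
\end{proof}

\subsection{Absence of zeros implies smooth ratios}
From now on $\G$ is the union of all families that satisfy the hypothesis of Theorem~\ref{thm:main}, so that constants depend only on $\Delta$, $\lambda$ and $\eps$. We may assume that $\eps<\lambda$. For a graph $H$ with a fugacity $z_y$ at each vertex $y$, let $Z_H=\sum_I\prod_{y\in I}z_y$ and define the \emph{ratio}
\[
Q_{H,v}=\frac{Z_{H\setminus N[v]}}{Z_{H-v}},\qquad\text{so that}\qquad Z_H=Z_{H-v}(1+z_vQ_{H,v}).
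\]
It does not depend on $z_v$. Call $P\subseteq V(H)$ a set of \emph{$n_0$-ports} if attaching a pendant path with $n_0$ new vertices to each vertex of $P$ turns $H$ into a member of $\G$.

\begin{lemma}\label{lem:ports}
There are an integer $n_0$, a nondegenerate compact interval $\T\subset(0,\infty)$ and constants $B'_j$ with the following property. Let $P$ be a set of $n_0$-ports of $H$. Give $P$ the fugacities $t\in\T^P$, and give all other vertices fugacity $\lambda$. Then $\|D_t^jQ_{H,v}\|\le B'_j$ for all $v\in V(H)$ and $j\ge1$.
\end{lemma}

\begin{proof}
Throughout, $z$ ranges over a disk around $\lambda$, which we shrink finitely many times, independently of the graph.

\emph{Step 1: uniform fugacity.}
As in~\cite{Regts}, we start from Montel's theorem. For $G\in\G$ with all fugacities equal to $z$, the function $zQ_{G,v}(z)$ omits $0$ and $-1$, and $(1+\lambda)^{-\Delta}\le Q_{G,v}(\lambda)\le1$. So the derivatives of the $Q_{G,v}$ are bounded near $\lambda$ by a constant $B$. On a small disk, $Q_{G,v}(z)$ therefore lies in the convex set
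\[
\mathcal C_z=\{Q\in\mathbb C:\ 0\le\Re Q\le2,\ |\Im Q|\le B|\Im z|\}.
\]

\emph{Step 2: three pendant paths.}
Attaching a pendant path with $j$ vertices of fugacity $z$ to a vertex $x$ of fugacity $z$ has the same effect on the other ratios as giving $x$ the fugacity $w_j$, where $w_0=z$ and $w_{j+1}=z/(1+w_j)$. Let $w(z)$ be the solution of $w(1+w)=z$ that is positive at $\lambda$, and let $\beta=-w/(1+w)$. By induction,
\[
\frac{w_j-w}{w_j+1+w}=\beta^{j+2}.
\]
So near $\lambda$ the functions $e_k=w_k-w$ do not vanish and tend uniformly to $0$, and $e_{k+j}/e_k\to\beta^j$.

Write $[\varphi]=(\varphi(\lambda),\varphi'(\lambda))\in\R^2$. The points $[1]$, $[\beta]$ and $[\beta^2]$ are not collinear, because $\beta'(\beta-1)^2\ne0$ at $\lambda$. Choose a real affine function $\gamma$ such that $[\gamma]$ lies in the interior of their triangle and $\gamma(\lambda)\ne\beta(\lambda)^j$ for $j=0,1,2$. Since $[1/\varphi]=\varphi(\lambda)^{-2}(\varphi(\lambda),-\varphi'(\lambda))$, the triangle with vertices $[1/(\beta^j-\gamma)]$ has $0$ in its interior.

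Put $u_k=w+e_k\gamma$. Then $[u_k]\to[w]$ and $[e_k/(w_{k+j}-u_k)]\to[1/(\beta^j-\gamma)]$. The linear map $[\varphi]\mapsto[e_k\varphi]$ is invertible and tends to $0$. So any given bounded set lies, for large $k$, in the interior of the triangle with vertices $[1/(w_{k+j}-u_k)]$, $j=0,1,2$.

Let $u$ be a real affine function with $[u]$ close to $[w]$, and let $Q\in\mathcal C_z$. For $z$ near $\lambda$ we have $|1+uQ|\ge1/2$. Moreover $Y=Q/(1+uQ)$ satisfies $|Y|\le B'$ and $|\Im Y|\le B'|\Im z|$, for a constant $B'$. Fix $k$ so large that $[u_k]$ is this close to $[w]$ and that the triangle above contains $[-B',B']^2$ in its interior. These are open conditions on $[u_k]$. So there are nondegenerate compact intervals $\T\subset(0,\infty)$ and $\mathcal S$ such that they still hold with $u_k$ replaced by any function
\begin{equation}\label{eq:lines}
u(z)=t+s(z-\lambda),\qquad t\in\T,\ s\in\mathcal S .
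\end{equation}
For $\varphi=1/(w_{k+j}-u)$, the point $(\Re\varphi(z),\Im\varphi(z)/\Im z)$ tends to $[\varphi]$ as $z\to\lambda$, uniformly in $t$ and $s$. Hence, for nonreal $z$ in a small disk, $-Y$ lies in the convex hull of the three numbers $1/(w_{k+j}-u)$. Equivalently, $0$ lies in the convex hull of the nonzero numbers
\[
\frac1{w_{k+j}-u}+Y=\frac{1+w_{k+j}Q}{(w_{k+j}-u)(1+uQ)},\qquad j=0,1,2 .
\]
It then also lies in the convex hull of their reciprocals. If $\Phi(x)=(a+a'x)/(1+Qx)$ with $a,a'\in\mathbb C$, then the differences $\Phi(w_{k+j})-\Phi(u)$ are a common multiple of these reciprocals. We conclude that
\begin{equation}\label{eq:hull}
\Phi(u)\in\operatorname{conv}\{\Phi(w_k),\Phi(w_{k+1}),\Phi(w_{k+2})\}
\end{equation}
for all such $\Phi$ with $Q\in\mathcal C_z$. Put $n_0=k+2$.

\emph{Step 3: induction on the number of ports.}
Fix a nonreal $z$ in the disk. Give each $x\in P$ a fugacity $u_x(z)=t_x+s_x(z-\lambda)$ as in \eqref{eq:lines}, and give the other vertices fugacity $z$. We claim that $Z_H\ne0$ and that $Q_{H,v}\in\mathcal C_z$ for all $v$. For $P=\emptyset$ this is Step~1.

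Otherwise pick $x\in P$. The ratio $Q_{H,x}$ does not involve the fugacity of $x$, so by induction it lies in $\mathcal C_z$, and $Z_H=Z_{H-x}(1+u_xQ_{H,x})\ne0$. Now let $v\ne x$. As a function of the fugacity of $x$, the ratio $Q_{H,v}$ has the form $\Phi$, with $Q=Q_{H-v,x}\in\mathcal C_z$. Its value at $w_{k+j}$ is a ratio in the graph obtained by attaching a path with $k+j$ vertices to $x$. In that graph $P\setminus\{x\}$ is a set of $n_0$-ports, so the value lies in $\mathcal C_z$ by induction. The claim follows from \eqref{eq:hull} and convexity.

\emph{Step 4: derivatives.}
For real $z$ near $\lambda$ all fugacities are positive. So with the fugacities of Step~3, the function $z\mapsto Q_{H,v}$ is holomorphic and uniformly bounded on a fixed disk. By Cauchy's estimate, its $j$th derivative at $\lambda$ is bounded by a constant depending on $j$, for all $s\in\mathcal S^P$. This derivative is a polynomial in $s$ of degree at most $j$, whose part of degree $j$ is $D_t^jQ_{H,v}(s,\ldots,s)$. Take $j$ successive finite differences at the centre of $\mathcal S^P$, in directions $h_1,\ldots,h_j$ of norm at most $|\mathcal S|/(2j)$. The result is $j!\,D_t^jQ_{H,v}(h_1,\ldots,h_j)$, which is therefore bounded as required.
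\end{proof}

\subsection{Smooth ratios imply bounded total influence}
A \emph{tuned graph} is a graph $H$ with a set of $n_0$-ports and with fugacities as in Lemma~\ref{lem:ports}. Induced subgraphs of tuned graphs are tuned. Each member of $\G$ at fugacity $\lambda$ is tuned, with no ports. Let $B(u)$ be the ball of radius $n_0$ around $u$ in $H$.

\begin{lemma}\label{lem:balls}
Let $H$ be tuned, and let $U$ be a set of vertices at pairwise distance at least $2n_0+2$. Then the joint law of the sets $I\cap B(u)$, $u\in U$, is a system, with parameters that do not depend on $H$ or $U$.
\end{lemma}

\begin{proof}
Let $\Omega_u$ consist of the independent subsets of $B(u)$. The balls are disjoint and nonadjacent, so the joint law is strictly positive. To define the tree, choose a vertex $x$ in each nonempty $s'\in\Omega_u$, and take the edge $e=(s'\setminus\{x\},s')$. Choose $\T_e$ with $z_x\T_e\subseteq\T$. Since $z_x\in\T\cup\{\lambda\}$, a fixed finite list of intervals suffices.

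Pinning $u$ to a state $s$ deletes $B(u)$ and the neighbours of $s$. Pinning it to the edge $e=(s,s\cup\{x\})$ does the same, except that $x$ remains, with fugacity $t_ez_x\in\T$. If $d_H(u,x)<n_0$, then $x$ is now isolated and can be discarded. If $d_H(u,x)=n_0$, take a shortest path from $x$ to $u$. It is induced, and its $n_0$ vertices other than $x$ have all their neighbours in $B(u)$. Putting them back therefore attaches a pendant path to $x$, which we use in place of any path that $x$ had before. So every pinning produces a tuned graph $H'$ in which the vertices $x$ are ports.

For a free site $v$ and $a\in\Omega_v$ we have
\begin{equation}\label{eq:block}
p_a=\Bigl(\prod_{y\in a}z_y\Bigr)\frac{Z_{H'\setminus(B(v)\cup N(a))}}{Z_{H'}} .
\end{equation}
The quotient telescopes into a bounded number of factors $1/(1+z_yQ)$, where each $Q\in[0,1]$ is a ratio in a tuned graph. So \eqref{eq:system} follows from Lemma~\ref{lem:ports}.
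\end{proof}

\begin{lemma}\label{lem:decay}
In tuned graphs, $\Cov(v,w)\to0$ uniformly as $d_H(v,w)\to\infty$.
\end{lemma}

\begin{proof}
Take any set of $N$ vertices. After discarding a bounded number of vertices near $v$, we can split it into a bounded number of sets which, with $v$ added, satisfy the hypothesis of Lemma~\ref{lem:balls}. By Lemma~\ref{lem:quarter}, the sum of $|\Cov(y,v)|$ over the $N$ vertices is at most $CN^{1/4}$. So the $j$th largest of all the numbers $|\Cov(y,v)|$ is at most $Cj^{-3/4}$, and
\begin{equation}\label{eq:three halves}
\sum_y|\Cov(y,v)|^{3/2}\le C
\end{equation}
in every tuned graph.

Let $d_H(v,w)>\ell$ and $\delta>0$. Sample $I$ and give each vertex $y\ne v,w$ a clock. When it rings, reveal whether $y\in I$, unless the current conditional covariance satisfies $|\Cov(y,v)|>\delta$. In that case we \emph{skip} $y$. Revealing an undetermined vertex $y$ changes the conditional covariance of $v$ and $w$, in expectation, by $-\Cov(y,v)\Cov(y,w)/\Cov(y,y)$. The denominator is bounded below. By \eqref{eq:three halves} and H\"older's inequality, the expected conditional covariance thus changes at rate at most
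\[
C\sqrt\delta\;\E\sum_y|\Cov(y,v)|^{1/2}|\Cov(y,w)|\le C\sqrt\delta .
\]

Stop at time $T=2\log(4\Delta)$. By \eqref{eq:three halves}, the expected number of skipped vertices is at most $C\delta^{-3/2}$. The conditional covariance is now $0$ unless an unrevealed path joins $v$ and $w$. Among the first $\ell$ internal vertices of such a path, either at least half were skipped, or at least half have clocks that did not ring. By Markov's inequality and a union bound,
\[
|\Cov(v,w)|\le C\sqrt\delta+C\delta^{-3/2}/\ell+(2\Delta)^\ell e^{-T\ell/2}.
\]
The last term equals $2^{-\ell}$. Taking $\delta=\ell^{-1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\G$, and consider the system of Lemma~\ref{lem:balls} for a set $U$ whose vertices are at pairwise distance at least a large constant $\ell_0$. Take any pinning with free sites $u$ and $w$, and let $H'$ be the tuned graph it produces. By \eqref{eq:block} and its analogue for two balls, the joint probability of a state at $u$ and a state at $w$, divided by the product of their probabilities, equals
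\[
\frac{Z_{H'\setminus(A\cup A')}\,Z_{H'}}{Z_{H'\setminus A}\,Z_{H'\setminus A'}} .
\]
Here $A$ and $A'$ lie within distance $n_0+1$ of $u$ and $w$ respectively. This expression telescopes into $|A||A'|$ expressions of the same kind for single vertices $y\in A$ and $y'\in A'$, in induced subgraphs of $H'$. Each of these equals $1+O(|\Cov(y,y')|)$. By Lemma~\ref{lem:decay}, we can fix $\ell_0$ so large that there are no $\delta_0$-strong pairs. Lemma~\ref{lem:key} then gives $\chi\le C$.

For $v\in V(G)$, split the vertices at distance at least $\ell_0$ from $v$ into a bounded number of such sets $U$, and add $v$ to each of them. It follows that $\sum_u|\Cov(u,v)|\le C$. The theorem now follows from Lemma~\ref{lem:ssm}.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Absence of zeros enters the proof only through Lemma~\ref{lem:ports}, and Section~\ref{sec:systems} does not refer to the hard-core model or even to a graph. To treat another model in this way, the main task is to find a substitute for pendant paths.

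The rate in Theorem~\ref{thm:main} is not explicit because of the limits taken in Lemmas~\ref{lem:noeffect} and~\ref{lem:quarter}. The rate in~\cite{Regts} is explicit, but it is exponentially close to $1$ as $\eps\to0$.

\begin{question}
For fixed $\Delta$ and $\lambda$, does Theorem~\ref{thm:main} hold with $r=1+\Omega(\eps)$?
\end{question}

We also do not know whether a family closed under taking induced subgraphs can have zeros accumulating at one positive fugacity while being zero-free near a larger one.

\begin{question}
Does the hypothesis of Theorem~\ref{thm:main} at $\lambda$ imply the same hypothesis, possibly with a smaller $\eps$, at every $\lambda'\in(0,\lambda)$?
\end{question}

\end{document}
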